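\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{crd}{Coordinates}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}

\title[Counting cubics without resolving the base locus]
{Counting cubic hypersurfaces tangent to lines without resolving the base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belotti, Danelon, Fevola and Kretschmer
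on the number of smooth cubic surfaces through $a$ general points and tangent to
$19-a$ general lines. Earlier approaches resolve the base locus of the line
conditions, by five ordinary or two weighted blow-ups. We leave it unresolved.
Stretching projective space away from a variable hyperplane gives a
$\Gm$-equivariant family on whose special fiber the whole intersection is excess.
The excess class is then found by dividing by an equivariant Euler class. The
argument works in every dimension and in every characteristic other than $2$ and
$3$. For surfaces we evaluate the resulting formula by hand.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Exactly one smooth conic is tangent to five general lines, although B\'ezout's
theorem predicts $32$. The double lines, which satisfy every tangency condition,
account for the difference. The classical remedy is to blow them up and to count
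on the space of complete conics. Non-reduced hypersurfaces cause the same
difficulty in the following question.
\begin{center}
\textit{Given $a$ general points and $b$ general lines in $\PP^n$, with
$a+b=\binom{n+3}{3}-1$,\\ how many smooth cubics contain the points and touch the
lines?}
\end{center}
We denote this \textit{characteristic number} by $\NN(a,b)$.

For $n=2$ the answer goes back to Maillard and Zeuthen. Aluffi \cite{Alu90} proved
it by separating the line conditions with five blow-ups. Belotti, Danelon, Fevola
and Kretschmer extended these blow-ups to all $n$, and found the numbers for $n=3$
by a computer calculation in the Chow rings of the five centers
\cite[Theorem~4.2]{BDFK}. The closest work to ours is Kretschmer's recent paper
\cite{Kre26}, which principalizes the base ideal with two weighted blow-ups. It
also gives generating functions for the numbers in all dimensions, deferring the
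detailed intersection computations, and reports that numbers for larger $n$
appeared in his thesis. We therefore claim no novelty for the numbers or for the
existence of a general formula. What is new here is the proof.

Our aim is to show that the count requires no resolution. B\'ezout's number $4^b$
exceeds $\NN(a,b)$ by the degree of a class $\xi$ supported on the cubics
$\lambda\nu^2$. We stretch $\PP^n$ away from a variable hyperplane, so that in the
limit the lines become concurrent. The smooth solutions then leave the parameter
space, and the pushforward of $\xi$ is the entire product of the conditions.
Ordinarily a pushforward would not determine $\xi$. But the limit carries a
$\Gm$-action, and the relevant equivariant Euler class can be inverted.

In this way we never study the scheme structure of the base locus. There are no
integral closures, weighted centers, or charts in which to check that the line
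conditions separate. For the excess class, we only use the two degrees of
homogeneity of the discriminant and the fact that it detects repeated factors. One
ordinary blow-up of codimension two occurs, and it serves only the point
conditions. We do not reconstruct the $1$-complete variety of \cite{BDFK}, since
the count does not need it, and we use no result of \cite{Alu90,BDFK,Kre26}.

Several ingredients are borrowed. The stretching is the degeneration by a homology
familiar from the work of Zeuthen and Schubert, that is, the deformation to the
normal cone of a hyperplane. The behavior of the discriminant under rescaling of
the roots is also the starting point of \cite{Kre26}. Recovering a class from its
pushforward by dividing by an Euler class is the idea of functorial localization
\cite{LLY99}, which \cite{BN} applies on the special fiber of a different tangency
problem. It is also akin to the restriction equations of \cite{Rim01}. Our
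transversality argument follows \cite{Alu90}.

Section~\ref{sec:1} reduces the question to the degree of the excess class.
Section~\ref{sec:2} constructs the family and moves that class to the special
fiber, where Section~\ref{sec:3} determines it. Section~\ref{sec:4} gives the
formula for all $n$ (Theorem~\ref{thm:formula}) and the numbers for cubic surfaces
(Theorem~\ref{thm:surfaces}).

\section{Line conditions and the excess class}\label{sec:1}

We work over an algebraically closed field $\Bbbk$ of characteristic different
from $2$ and $3$. Let $n\ge2$, let $W$ be the space of linear forms on $\PP^n$,
and put
\[
A=\dim\Sym^2W=\binom{n+2}{2},\qquad B=\dim\Sym^3W=\binom{n+3}{3}.
\]
Throughout, $a+b=B-1$. Projective bundles parametrize one-dimensional subspaces,
and Chow groups have rational coefficients. Let $V=\PP(\Sym^3W)$ be the space of
cubics and $S=\{\lambda\nu^2:\lambda,\nu\in W\}\subseteq V$ the locus of
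non-reduced ones.

The binary cubic $d_0s_1^3+d_1s_1^2s_2+d_2s_1s_2^2+d_3s_2^3$ has discriminant
\[
\Disc(d_0,d_1,d_2,d_3)=d_1^2d_2^2-4d_0d_2^3-4d_1^3d_3-27d_0^2d_3^2+18d_0d_1d_2d_3 .
\]
A linear substitution multiplies it by the sixth power of the determinant. A point
$p$ defines the \textit{point condition} $f(p)=0$ on $V$, of degree $1$. A line
$\ell$ defines the \textit{line condition} $\Disc(f|_\ell)=0$, of degree $4$.

\begin{lemma}\label{lem:square}
Let $F=F_0x^3+F_1x^2+F_2x+F_3$, where $F_i$ is a form of degree $i$ in
$y_1,\dots,y_n$ and $(F_0,F_1)\ne(0,0)$. If $\Disc(F_0,F_1,F_2,F_3)$ is the zero
polynomial, then $F=\lambda\nu^2$ for linear forms $\lambda,\nu$. In particular, a
cubic satisfying all line conditions lies in $S$.
\end{lemma}

\begin{proof}
As a polynomial in $x$ over $\Bbbk(y_1,\dots,y_n)$, the form $F$ has degree $2$ or
$3$. So infinity is at most a simple root, and $F$ has a finite multiple root.
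Irreducible polynomials of degree at most $3$ are separable, hence $F$ has a
repeated factor. By Gauss's lemma it has one in $\Bbbk[x,y_1,\dots,y_n]$, and this
factor must be a linear form. For the last claim, choose coordinates with
$F_0\neq0$ and use the lines through $(1:0:\dots:0)$.
\end{proof}

\begin{lemma}\label{lem:dim}
On a scheme $Y$ of finite type, consider $j$ algebraic families of sections of
line bundles. Suppose that each family is parametrized by an irreducible variety
and has no common zero. Then general members, one from each family, vanish
simultaneously in dimension at most $\dim Y-j$.
\end{lemma}

\begin{proof}
The $j$-tuples vanishing at a given point of $Y$ have codimension at least $j$ in
the parameter space. Now count the dimension of the incidence correspondence.
\end{proof}

\begin{prop}\label{prop:transverse}
The conditions given by $a$ general points and $b$ general lines meet in
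$V\setminus S$ transversally, at finitely many points, all of which are smooth
cubics.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:square} and~\ref{lem:dim}, no singular cubic outside $S$
satisfies the conditions. Let $J$ parametrize a smooth cubic $f$, points
$p_1,\dots,p_a,q_1,\dots,q_b$ on it, and lines $\ell_i$ tangent to it at $q_i$.
Then $J$ is irreducible, of dimension
\[
B-1+a(n-1)+b(2n-3)=an+b(2n-2).
\]
This is also the dimension of the space of all $(p_1,\dots,p_a,\ell_1,\dots,\ell_b)$.
Consider two open conditions on $J$:
\begin{enumerate}
\item each $f|_{\ell_i}$ vanishes to order exactly two at $q_i$;
\item $f$ is the only cubic through the $B-1$ points $p_j,q_i$.
\end{enumerate}
The first can be met, because the smooth cubic $x_0^2x_1+x_1^3+\dots+x_n^3$
restricts to $s_1^2s_2$ on the line $(s_1:s_2:-s_2:0:\dots:0)$. The second can be
met by choosing the points one at a time, because a cubic vanishing on all of
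$\{f=0\}$ is a multiple of $f$. The locus where one of them fails thus has smaller
dimension, so both hold at every solution for general points and lines.

The differential of $\Disc$ at $s_1^2s_2$ is $-4\,\mathrm{d}d_3$. By (1), the
condition given by $\ell_i$ is therefore smooth at $f$, and its tangent hyperplane
consists of the cubics through $q_i$. Transversality is now exactly (2).
\end{proof}

The localized top Chern class \cite[\S14.1]{Ful98} of the $B-1$ conditions is a
zero-cycle class of degree $4^b$ on their common zero locus. This locus is the
disjoint union of $\NN(a,b)$ reduced points and a closed subset of $S$. We call
the part of the class supported on $S$ the \textit{excess class}
$\xi_S\in\CH_0(S)$. Thus
\begin{equation}\label{eq:excess}
\deg\xi_S=4^b-\NN(a,b).
\end{equation}

\section{A degeneration of the space of cubics}\label{sec:2}

From now on Chow groups are $\Gm$-equivariant, unless we restrict to the fiber
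$t=1$ of the family below. The operations of \cite{Ful98} and their
compatibilities carry over to this setting \cite{EG98a}.

\setcounter{subsection}{-1}
\subsection{Stretching away from a hyperplane}

Let $M=\PP(W)$ be the space of hyperplanes, $\OO_M(-1)\subseteq W\otimes\OO_M$ the
tautological bundle, and $Q$ the quotient, of rank $n$. Let $\Gm$ act on
$M\times\Aff^1$ by scaling the coordinate $t$ of $\Aff^1$, and trivially on $M$
and $W$. A subscript $0$ on a space or a bundle denotes its restriction to $t=0$.
On $M\times\Aff^1$ define
\[
\WW=W\otimes\OO+t^{-1}\OO_M(-1)\ \subseteq\ W\otimes\OO[t^{-1}].
\]

\begin{crd}
Locally on $M$, choose a basis $\mu,y_1,\dots,y_n$ of $W\otimes\OO_M$ in which
$\mu$ generates $\OO_M(-1)$. Then $x=\mu/t,\ y_1,\dots,y_n$ is a basis of $\WW$.
We write elements of $\Sym^3\WW$ as
\[
F=F_0x^3+F_1x^2+F_2x+F_3,
\]
with $F_i$ a form of degree $i$ in $y=(y_1,\dots,y_n)$.
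\end{crd}

So $\WW$ is an equivariant vector bundle, equal to $W$ where $t\neq0$, with a line
subbundle $\langle x\rangle=t^{-1}\OO_M(-1)$. Over $t=0$ the image of $W$ is a
copy of $Q$ with trivial action. Hence $\WW_0=\langle x\rangle\oplus Q$, and over
$t=0$ the decomposition of $F$ into four terms is independent of the basis. Our
family is
\[
X=\PP(\Sym^3\WW)\setminus\{t=F_0=F_1=0\}.
\]
It is smooth of dimension $n+B$, and over $t\ne0$ it is $M\times\Gm\times V$. We
use the classes
\[
m=c_1(\OO_M(1)),\qquad h=c_1(\OO_X(1)),\qquad \tau=[t=0],\qquad
w=m-\tau=-c_1(\langle x\rangle).
\]
Here $\tau$ is the equivariant parameter: the equivariant Chow ring of a point is
$\QQ[\tau]$.

\subsection{Limits of the line conditions}

Let $T\subseteq\PP(\WW)\times_{M\times\Aff^1}\PP(\WW)$ be the open set of pairs
$(\lambda,\nu)$ with $\lambda\nu^2\in X$, and let
\[
g\colon T\to X,\qquad(\lambda,\nu)\mapsto\lambda\nu^2 .
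\]
The map $g$ is proper, and it is injective by unique factorization. Over $t=0$,
the product $\lambda\nu^2$ has degree at least $2$ in $x$ exactly when
$\nu\notin\PP(Q)$. Therefore $T$ contains the closed subvariety
\[
Z=\{\nu=x\}\cong\PP(\WW),
\]
which is smooth and projective over $\Aff^1$, of relative dimension $2n$.

\begin{lemma}\label{lem:lines}
For each line $\ell$, the expression $t^6\Disc(F|_\ell)$ extends to an invariant
section of $\OO_X(4)\otimes\OO(6X_0)$, a line bundle of class $L=4h+6\tau$. The
common zeros of these sections lie in $g(T)$.
\end{lemma}

\begin{proof}
Since $\Disc(F|_\ell)$ is an invariant rational section of $\OO_X(4)$, the first
claim says that its pole along $X_0$ has order at most $6$. As $X$ is smooth, we
may ignore the locus of codimension two where $\mu$ vanishes on $\ell$. Elsewhere,
span $\ell$ locally by vectors $p,q$ with $\mu(p)=1$ and $\mu(q)=0$. Then
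$F|_\ell=F(s_1/t,\ s_1y(p)+s_2y(q))$. Substituting $ts_1$ for $s_1$ gives
\[
t^6\Disc(F|_\ell)=\Disc F\bigl(s_1,\ ts_1y(p)+s_2y(q)\bigr).
\]
This is regular, and its value at $t=0$ is $\Disc(F_0,F_1(q),F_2(q),F_3(q))$. As
$\ell$ varies, $q$ runs through the hyperplane $\mu=0$. So the second claim
follows from Lemma~\ref{lem:square}, both for $t=0$ and for $t\neq0$.
\end{proof}

\subsection{Limits of the point conditions}

For each point $p$, the expression
\[
t^3F(p)=F_0\,\mu(p)^3+tF_1(p)\mu(p)^2+t^2F_2(p)\mu(p)+t^3F_3(p)
\]
is an invariant section of a line bundle of class $\eta=h+3\tau$. Together these
sections generate the same ideal as the coefficients of
$F_0,tF_1,t^2F_2,t^3F_3$. Since $F_0$ and $F_1$ have no common zero on $X_0$, this
is the ideal of the smooth subvariety
\[
K=\{t=F_0=0\}\subseteq X.
\]
It is a divisor in $X_0$, of class $\alpha=h-3w$. Let $\pi\colon\widehat X\to X$
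be the blow-up along $K$, and let $\varepsilon$ be the class of the exceptional
divisor. On $\widehat X$ the point conditions become sections of class
$\eta-\varepsilon$ with no common zero.

\begin{lemma}\label{lem:points}
The class $P=\pi_*\bigl((\eta-\varepsilon)^a\bigr)$ is given by the polynomial
\[
P=\frac{\alpha(\eta-\tau)^a-\tau(\eta-\alpha)^a}{\alpha-\tau}.
\]
\end{lemma}

\begin{proof}
The proper transform of $X_0$ has class $\tau-\varepsilon$ and is isomorphic to
$X_0$. The exceptional divisor cuts out $K$ on it, so
$(\tau-\varepsilon)(\alpha-\varepsilon)=0$. We may thus replace
$(\eta-\varepsilon)^a$ by the linear polynomial in $\varepsilon$ with the same
values at $\varepsilon=\tau$ and $\varepsilon=\alpha$. As $\pi_*1=1$ and
$\pi_*\varepsilon=0$, the pushforward is the constant term of that polynomial.
\end{proof}

\subsection{The excess class on the special fiber}

\begin{prop}\label{prop:family}
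There is a class $\xi\in\CH^{2n}_{\Gm}(T)$ such that
\begin{enumerate}
\item $g_*(\xi|_{T_0})=P\cdot L^b$ on $X_0$;
\item $\int_{Z_0}\xi=4^b-\NN(a,b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $a$ general points and $b$ general lines, and let $Y\subseteq\widehat X$ be
the common zero locus of the corresponding $B-1$ sections.

Each smooth solution $f\in V$ gives a subset $O_f=M\times\Gm\times\{f\}$ of $Y$.
In our coordinates $f$ reads $f(tx,y)$. At $t=0$ this becomes $f(0,y)$, which is
nonzero because $f$ is irreducible, and which has $F_0=F_1=0$. Such points were
removed from $X$. Hence $O_f$ is closed, and it is disjoint from $X_0$ and $g(T)$.

Every other component of $Y$ lies over $g(T)$. For components that meet $t\neq0$,
this is Proposition~\ref{prop:transverse}. The set $\pi^{-1}(X_0\setminus g(T))$
has dimension $n+B-1$, and neither family of conditions has a common zero on it.
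By Lemma~\ref{lem:dim}, it meets $Y$ in dimension at most $n$. But every component
of $Y$ has dimension at least $\dim\widehat X-(B-1)=n+1$. So the components
contained in $t=0$ also lie over $g(T)$.

The localized top Chern class of our sections therefore splits into a part on the
$O_f$ and a part over $g(T)$. Push the latter forward to $g(T)$. The finite
bijection $T\to g(T)$ induces an isomorphism of rational Chow groups, equivariant
or not. Indeed, it is bijective on cycles, it preserves rational equivalence, and
a principal divisor on a subvariety of $g(T)$ is a rational multiple of the image
of the divisor of the pulled-back function. So our class lifts uniquely to a class
$\xi$ on $T$. It has dimension $n+1$, hence codimension $2n$.

By the projection formula, $P\cdot L^b$ is the sum of $g_*\xi$ and a class
supported on the $O_f$. Restricting to $X_0$ proves (1).

Over $t\ne0$ all the sections are pulled back from $V$, and localized top Chern
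classes commute with flat pullback. The fiber of $T$ over $t=1$ is the space
$M\times M\times M$ of triples $(\mu,\lambda,\nu)$. By uniqueness of lifts, $\xi$
restricts there to the pullback of the lift of $\xi_S$ to the space $M\times M$ of
pairs $(\lambda,\nu)$. The fiber of $Z$ is $\{\nu=\mu\}$, which projects
isomorphically onto this space. So $\xi$ has degree $\deg\xi_S$ on the fiber of
$Z$ over $t=1$. The pushforward of $\xi|_Z$ to $\Aff^1$ lies in
$\CH^0_{\Gm}(\Aff^1)=\QQ$, so the integral over $Z_0$ is the same number. Now (2)
follows from \eqref{eq:excess}.
\end{proof}

\section{Euler classes and localization}\label{sec:3}

For a bundle $E$ of rank $r$ and a line bundle of class $z$, write
$e(E;z)=\sum_ic_i(E)z^{r-i}$ for the top Chern class of their tensor product. The
exact sequences $0\to\Sym^{i-1}W\otimes\OO_M(-1)\to\Sym^iW\to\Sym^iQ\to0$ give
\begin{equation}\label{eq:euler}
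e(Q;z)=\frac{z^{n+1}}{z-m},\qquad
e(\Sym^2Q;z)=\frac{z^{A}}{(z-m)^{n+1}},\qquad
e(\Sym^3Q;z)=\frac{z^{B}}{(z-m)^{A}}
\end{equation}
whenever $z-m$ is invertible.

\subsection{Restriction to $\boldsymbol{Z_0}$}

Let $\gamma=c_1(\OO(1))$ on $Z_0=\PP(\langle x\rangle\oplus Q)$, and put
$u=\gamma+2m$. The map $g$ embeds $Z_0$ in $X_0$ as the projective subbundle
$\{F_2=F_3=0\}$, by $\lambda\mapsto\lambda x^2$. Hence $h=\gamma+2w$ on $Z_0$.
This gives $\alpha=\gamma-w$, $\eta-\tau=u$ and $\eta-\alpha=3m$, so that
\begin{equation}\label{eq:PL}
L=4u-2\tau,\qquad P=\frac{(\gamma-w)u^a-\tau(3m)^a}{\gamma-m}.
\end{equation}

\begin{prop}\label{prop:divide}
On $Z_0$ we have
\[
\xi\cdot e(\Sym^2Q;\gamma+w)\,e(\Sym^3Q;\gamma+2w)=P\cdot L^b\cdot e(Q;w).
\]
\end{prop}

\begin{proof}
On $T_0$ we can write $\nu=x+\nu'$ with $\nu'\in Q$. So $T_0$ is the total space
of $\Hom(\langle x\rangle,Q)$ over $Z_0$, and its zero section $Z_0$ has class
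$e(Q;w)$. This class is pulled back from $M$. Multiplying
Proposition~\ref{prop:family}(1) by it gives
\[
(g|_{Z_0})_*(\xi|_{Z_0})=P\cdot L^b\cdot e(Q;w)\quad\text{on }X_0.
\]
Now restrict to $Z_0$ and apply the self-intersection formula. The normal bundle
of $Z_0$ in $X_0$ is
$\bigl((\langle x\rangle\otimes\Sym^2Q)\oplus\Sym^3Q\bigr)\otimes\OO_X(1)$, and its
top Chern class is the factor multiplying $\xi$ in the statement.
\end{proof}

\subsection{The two fixed components}

We use the localization formula \cite{EG98b}. For an equivariant class on a smooth
projective $\Gm$-variety, it states that
\[
\int\xi=\sum_\Phi\int_\Phi\frac{\xi|_\Phi}{c_{\mathrm{top}}(N_\Phi)}
\quad\text{in }\QQ[\tau^{\pm1}],
\]
where $\Phi$ runs over the components of the fixed locus and $N_\Phi$ is the
normal bundle. In $Z_0$ there are two components.
\begin{itemize}
\item The section $\PP(\langle x\rangle)\cong M$. On it $\gamma=w$, and the normal
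bundle has top Chern class $e(Q;w)$.
\item The divisor $\PP(Q)$. On it $\gamma$ is nilpotent, and the normal bundle has
class $\gamma-w$.
\end{itemize}
On both components, each of $w$, $\gamma+w$, $\gamma+2w$ is a nonzero multiple of
$\tau$ plus a nilpotent class. Once $\tau$ is inverted, we can therefore solve
Proposition~\ref{prop:divide} for $\xi$. On $M$, the formulas \eqref{eq:PL} become
$L=12m-6\tau$ and $P=(3m)^a$. So Proposition~\ref{prop:family}(2) yields
\begin{equation}\label{eq:loc}
\begin{aligned}
4^b-\NN(a,b)={}&\int_M\frac{(3m)^a(12m-6\tau)^b}{e(\Sym^2Q;2w)\,e(\Sym^3Q;3w)}\\
&+\int_{\PP(Q)}\frac{P\cdot(4u-2\tau)^b\,e(Q;w)}
{(\gamma-w)\,e(\Sym^2Q;\gamma+w)\,e(\Sym^3Q;\gamma+2w)}.
\end{aligned}
\end{equation}

Write $[\,\cdot\,]$ for extraction of a coefficient from a power series.
Integration over $M$ is $[m^n]$. The Segre class of $Q$ is $1/c(Q)=1-m$, so
$\gamma^{n-1}$ and $\gamma^n$ push forward from $\PP(Q)$ to $1$ and $-m$, and all
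other powers of $\gamma$ push forward to zero. Hence, for any power series
$\varphi$,
\begin{equation}\label{eq:flag}
\int_{\PP(Q)}\varphi(\gamma,m)=[\gamma^nm^n]\,(\gamma-m)\,\varphi(\gamma,m).
\end{equation}

\section{The characteristic numbers}\label{sec:4}

\begin{thm}\label{thm:formula}
Let $n\geq2$ and $a+b=B-1$. Put $u=\gamma+2m$ and
\[
R=(1+2\gamma)^{n+1}(1+2m)^{n+1}\Bigl(\frac{1+\gamma+m}{1+2\gamma+2m}\Bigr)^{A}.
\]
The number of smooth cubics in $\PP^n$ through $a$ general points and tangent to
$b$ general lines is $\NN(a,b)=4^b-C_1-C_2$, where
\begin{align*}
C_1&=3^{A-1}2^{B-A}\,[m^{n-a}]\,
\frac{(1+4m)^b(1+m)^{n+1}(1+\frac43m)^A}{(1+2m)^{A+B}},\\
C_2&=2^{\binom n2}\,[\gamma^nm^n]\,
\Bigl(u^a-\frac{(3m)^a}{1+2m-2\gamma}\Bigr)\frac{(1+4u)^b}{(1+u)^B}\,R.
\end{align*}
Each of these cubics occurs with multiplicity one.
\end{thm}

\begin{proof}
The last claim is Proposition~\ref{prop:transverse}. For the formula, set
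$\tau=-\frac12$ in \eqref{eq:loc}, so that $w=m+\frac12$. In the first integral
the numerator is $3^{B-1}m^a(1+4m)^b$, and \eqref{eq:euler} gives
\[
e(\Sym^2Q;2w)=\frac{(1+2m)^A}{(1+m)^{n+1}},\qquad
e(\Sym^3Q;3w)=\Bigl(\frac32\Bigr)^{B-A}\frac{(1+2m)^B}{(1+\frac43m)^A}.
\]
So this integral is $C_1$. In the second integral $4u-2\tau=1+4u$, and
\eqref{eq:PL} and \eqref{eq:euler} give
\begin{gather*}
\frac{(\gamma-m)P}{\gamma-w}=u^a-\frac{(3m)^a}{1+2m-2\gamma},\qquad
e(Q;w)=2^{-n}(1+2m)^{n+1},\\
e(\Sym^2Q;\gamma+w)=2^{n+1-A}\frac{(1+2\gamma+2m)^A}{(1+2\gamma)^{n+1}},\qquad
e(\Sym^3Q;\gamma+2w)=\frac{(1+u)^B}{(1+\gamma+m)^A}.
\end{gather*}
Since $A-2n-1=\binom n2$, this integral is $C_2$ by \eqref{eq:flag}.
\end{proof}

We now recover \cite[Theorem~4.2]{BDFK}.

\begin{thm}\label{thm:surfaces}
The number of smooth cubic surfaces through $a$ general points and tangent to
$19-a$ general lines is
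\[
\NN(a,19-a)=
\begin{cases}
4^{19-a},&7\le a\le19,\\
67107584,&a=6,\\
268391296,&a=5,\\
1072926016,&a=4,\\
4266198896,&a=3,\\
16615227040,&a=2,\\
61810371328,&a=1,\\
213642327616,&a=0.
\end{cases}
\]
\end{thm}

\begin{proof}
Here $n=3$, $A=10$ and $B=20$. For degree reasons, $C_1=0$ if $a>3$ and $C_2=0$ if
$a>6$. Expanding the factors of $C_1$ that do not depend on $b$ gives
\[
C_1=3^7\,2^{10}\,[m^{3-a}]\,(1+4m)^b\,(9-384m+8634m^2-136004m^3).
\]
For $a=3,2,1,0$ the coefficient is $9$, $228$, $3018$, $27700$, respectively.

For $C_2$, we substitute $v=\gamma+m$ in
\[
\Bigl(\frac{1+v}{1+2v}\Bigr)^{10}
=1-10v+65v^2-340v^3+1550v^4-6412v^5+24650v^6-\cdots.
\]
The coefficients of $\gamma^im^j$, for $0\le i,j\le3$, in $R$ and in
$R'=R/(1+2m-2\gamma)$ are then as follows, with $i$ indexing the rows:
\[
R:\ \begin{pmatrix}
1&-2&9&-28\\ -2&34&-148&616\\ 9&-148&1156&-6072\\ -28&616&-6072&40264
\end{pmatrix},\qquad
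R':\ \begin{pmatrix}
1&-4&17&-62\\ 0&26&-166&824\\ 9&-114&1052&-6528\\ -10&408&-4784&36776
\end{pmatrix}.
\]
We have $C_2=8\sum_jr_j\psi_j$, where
\[
r_j=[\gamma^3m^3]\,u^j\bigl(u^aR-(3m)^aR'\bigr),\qquad
\psi_j=[u^j]\,(1+4u)^b(1+u)^{-20}.
\]
The next table lists these numbers up to the last nonzero $r_j$.
\[
\begin{array}{c|l|l}
a&r_0,r_1,\dots&\psi_0,\psi_1,\dots\\ \hline
6&160&1\\
5&-240,\ 160&1,\ 36\\
4&1176,\ -240,\ 160&1,\ 40,\ 690\\
3&-2646,\ 933,\ -240,\ 133&1,\ 44,\ 850,\ 9340\\
2&4032,\ -1710,\ 618,\ -204,\ 88&1,\ 48,\ 1026,\ 12740,\ 99975\\
1&-3864,\ 2100,\ -930,\ 333,\ -144,\ 40&1,\ 52,\ 1218,\ 16844,\ 150935,\ 898608\\
0&3488,\ -2120,\ 1040,\ -410,\ 128,\ -80&1,\ 56,\ 1426,\ 21716,\ 218311,\ 1502348
\end{array}
\]
Altogether we obtain
\[
\begin{array}{c|r|r|r}
a&4^{19-a}&C_1&C_2\\ \hline
6&67108864&0&1280\\
5&268435456&0&44160\\
4&1073741824&0&815808\\
3&4294967296&20155392&8613008\\
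2&17179869184&510603264&54038880\\
1&68719476736&6758774784&150330624\\
0&274877906944&62033817600&-798238272
\end{array}
\]
and subtracting $C_1+C_2$ from $4^{19-a}$ gives the stated numbers.
\end{proof}

\begin{rmk}
Two comparisons serve as checks. For $n=3$, the term $C_1$ equals the sum of the
first three correction terms in the proof of \cite[Theorem~4.2]{BDFK}, and $C_2$
equals the sum of the last two. For $n=2$ and $a=4,3,2,1,0$,
Theorem~\ref{thm:formula} gives the numbers $976$, $3424$, $9766$, $21004$,
$33616$ of Maillard and Zeuthen.
\end{rmk}

\end{document}
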